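\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\SL{\mathrm{SL}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\fS{\mathfrak{S}}
\def\fm{\mathfrak{m}}
\def\bv{\mathbf{v}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Principal bundles and the Koszul property]{Cox rings of moduli of quasi-parabolic principal bundles and the Koszul property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
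We prove that the Cox ring of the moduli of quasi-parabolic $\SL_m(\C)$ bundles on the projective line is Koszul and Gorenstein for every arrangement of marked points, provided that all but two of the parabolic structures are lines or hyperplanes. Manon obtained this for generic arrangements. The result persists when up to $m-1$ points of the same kind collide, which brings in conformal blocks of arbitrary weights. Conversely, when there are at least $m+2$ marked points, no other parabolic type and no other smooth curve gives a Koszul algebra. The proof of the Koszul property combines a straightening law for periodic tableaux with the representation theory of rational Cherednik algebras.
\end{abstract}

\maketitle

\tableofcontents

\noindent
Keywords: conformal blocks, Koszul algebra, periodic tableaux, Dunkl operator

\section{Introduction}

Weyl's fundamental theorems give generators and relations for the $\SL_m(\C)$ invariants of a collection of vectors and covectors. If each vector and covector is attached to a point of the projective line, an invariant becomes a rational function on a moduli stack of vector bundles, with a pole along the locus of non-trivial bundles. The Rees algebra of the filtration by pole order is a Cox ring. Unlike the ring of invariants, it depends on the points. Manon \cite[Theorem 1.1]{M1} proved that it is Koszul and Gorenstein when the points are generic. Here we remove that hypothesis, allow the points to collide, and determine how far the parabolic data can be enlarged.

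Fix $m\geq 2$ and a Borel subgroup $B\subset\SL_m(\C)$. Let $C$ be a smooth projective complex curve with distinct points $p_1,\ldots,p_n$, and let $\cM_{C,\vec p}(\vec P)$ be the stack of $\SL_m(\C)$ bundles on $C$ with a reduction to a parabolic subgroup $P_i\supset B$ at each $p_i$. A line bundle on this stack is specified by characters $\lambda_i$ of the $P_i$ and an integer $K$, the level. Its sections form the space of conformal blocks $V_{C,\vec p}(\vec\lambda,K)$, see \cite{Pa}, \cite{LS}. We always grade the Cox ring
\[
V_{C,\vec p}(\vec P)=\bigoplus_{\vec\lambda,K}V_{C,\vec p}(\vec\lambda,K)
\]
by the level. Let $P$ and $P^*$ be the maximal parabolic subgroups whose characters are the multiples of the fundamental weights $\omega_1$ and $\omega_{m-1}$, respectively. We call every other proper parabolic subgroup \emph{large}.

\begin{theorem}\label{main}
Let $p_1,\ldots,p_n\in C$ be any distinct points, and let $P_1,\ldots,P_n$ be proper parabolic subgroups.
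\begin{enumerate}
\item If $C=\PP^1$ and at most two of the $P_i$ are large, then $V_{C,\vec p}(\vec P)$ is Koszul and Gorenstein. In particular, it is generated in level one, with quadratic relations.
\item If $n\geq m+2$, these are the only cases in which $V_{C,\vec p}(\vec P)$ is Koszul. If also $m\geq4$, they are the only cases in which it is generated in level one.
\end{enumerate}
\end{theorem}

Here a graded algebra $A$ is Koszul if $A_0=\C$ and $\Tor^A_j(\C,\C)$ is concentrated in degree $j$ for every $j$. The bound in (2) cannot be replaced by $n\geq m+1$ (Remark \ref{sharp}). For each $m$ it leaves finitely many types on $\PP^1$, which we do not classify.

Part (1) is a special case of a theorem in which the points need not be distinct. Place arbitrary parabolic subgroups $Q_0,Q_\infty$, possibly equal to $\SL_m(\C)$, at $0,\infty\in\PP^1$. Let $\cM$ be the resulting stack, with universal vector bundle $\cE$. For $n=a+b$ and any $\vec p\in(\C^*)^n$, put
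\[
V_{\vec p}(Q_0;a,b;Q_\infty)=\bigoplus_{\cL\in\Pic(\cM)}H^0\Big(\cM,\ \cL\otimes\bigotimes_{i\leq a}\Sym\cE_{p_i}\otimes\bigotimes_{i>a}\Sym\cE_{p_i}^*\Big).
\]
This is the Cox ring of the stack of bundles which carry the two flags, a covector at each of the first $a$ points, and a vector at each of the last $b$. For distinct points it is $V_{\PP^1,(0,\vec p,\infty)}(Q_0,P,\ldots,P,P^*,\ldots,P^*,Q_\infty)$ by the Borel--Weil theorem. We say that $\vec p$ is \emph{admissible} if no $m$ of its entries coincide and $p_i\neq p_j$ for $i\leq a<j$.

\begin{theorem}\label{collide}
For every admissible $\vec p$, the algebra $V_{\vec p}(Q_0;a,b;Q_\infty)$ is Koszul and Gorenstein.
\end{theorem}

Admissibility is necessary, since otherwise a determinant or a pairing is a non-constant element of level zero. When $m-1$ covectors collide, every irreducible representation of $\SL_m(\C)$ appears at that point. Thus every $V_{\PP^1,\vec p}(B,\ldots,B)$ is the ring of invariants of a unipotent group acting on one of these Koszul algebras.

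For $m=2$, Castravet and Tevelev \cite{CT} proved generation in level one for all arrangements, and Sturmfels and Xu \cite{SX} found a quadratic presentation for generic ones. Manon \cite{M1} treated generic arrangements for all $m$, and remarked that two full flags can be added. His toric degeneration moves the curve to the boundary of $\overline{\cM}_{0,n}$, so it does not address a given arrangement. For full flags at all points, Moon and Yoo \cite{MY} proved finite generation in genus $0$, and Fei \cite{Fe} has recently constructed normal Gorenstein toric degenerations. Three full flags are known to require a cubic relation when $m=3$ \cite{M2}, and generators of higher level when $m\geq4$ \cite{KM}, \cite{Fe}. The Gorenstein assertions above follow quickly from \cite{MY} and general results on singularities. Our contribution is the Koszul property and its converse.

\subsection{Methods and outline of the paper}

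In Section \ref{blocks} we reduce to the case $b=0$, write the level one conformal blocks as determinants, and compute the Hilbert function from the $K$-Pieri rule. In Section \ref{tableaux} we polarize the algebra generated by these determinants: each covector is used only once, and its position becomes a variable. The polarized algebra has a quadratic straightening law, so its bar complex is exact in the required range.

It remains to set groups of covectors equal and give values to the positions. This operation is only right exact. In Section \ref{dunkl} we show that its derived functors vanish on our modules. The reason is that the level $K$ module carries Dunkl operators with parameter $1/(K+m)$, while a partition inside an $m\times K$ rectangle is a $(K+m)$-core. Theorem \ref{collide} is deduced in Section \ref{structure}, and Theorem \ref{main}(2) is proved in Section \ref{converse}.

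The action of Cherednik algebras on conformal coinvariants is due to Arakawa, Suzuki and Tsuchiya \cite{AST}. Periodic tableaux were used to describe such modules by Cherednik \cite{Ch} and by Suzuki and Vazirani \cite{SV}; see also Suzuki \cite{Su}. Our operators and tableaux are versions of theirs, and we prove directly what we need about them. The passage to a single point in Proposition \ref{tor} is modelled on the restriction functors of Bezrukavnikov and Etingof \cite{BE}.

\section{Conformal blocks and determinants}\label{blocks}

We first collect some reductions, and then compare the Cox ring with an explicit algebra of polynomials. We refer to \cite{Be} and \cite{LS} for the standard facts on fusion rules and line bundles. We write $[n]=\{1,\ldots,n\}$, and read the index of $\omega_s$ modulo $m$, with $\omega_0=0$.

\subsection{Retracts and Hecke modifications}\label{hecke}

Enlarging a parabolic subgroup confines the weight at that point to a face of the Weyl chamber. The new Cox ring is therefore a graded algebra retract of the old one. Enlarging it to $\SL_m(\C)$ forgets the point. Since $\Tor(\C,\C)$ of a retract is a direct summand, the Koszul property and generation in level one pass to retracts.

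Each of our stacks is a $\C^*$-torsor over the stack of degree $0$ vector bundles with the same extra data. The line bundle of this torsor belongs to a basis of the Picard group, so the two stacks have the same Cox ring. On a stack of vector bundles, $\det R\Gamma(\cE)^{-1}$ has level one, and line bundles built from fibers of $\cE$ and the flags have level zero.

A full flag in the fiber $E_q$ is equivalent to a chain of vector bundles $E^s\supset E^{s+1}$, $s\in\Z$, with quotients of length one, $E^0=E$ and $E^{s+m}=E^s(-q)$. Given full flags at several points, let $E^{\vec s}$ be the simultaneous modification. The line bundle
\[
\cL_{\vec s}=\det R\Gamma(\cE^{\vec s})^{-1}
\]
has level one and weights $\omega_{s_i}$. On $\PP^1$ it has a non-zero section if and only if $m$ divides $\sum s_i$. That section is unique up to scalar, and is non-zero exactly where $E^{\vec s}$ is a sum of $m$ isomorphic line bundles. These sections span level one. We denote the one with $\vec s=0$ by $t$.

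If $m$ divides $\sum k_i$, replacing $E$ by the degree $0$ twist of $E^{\vec k}$ induces an automorphism of $V_{\PP^1,\vec p}(B,\ldots,B)$ which sends the class $\cL_{\vec s}$ to $\cL_{\vec s+\vec k}$. We call it a \emph{shift}.

\begin{lemma}\label{nodual}
For admissible $\vec p$, the graded algebras $V_{\vec p}(B;a,b;B)$ and $V_{\vec p}(B;n,0;B)$ are isomorphic.
\end{lemma}

\begin{proof}
Let $z$ be the coordinate on $\PP^1$, and suppose that the vectors $\eta_1,\ldots,\eta_k$ sit at $q$. They are independent outside a locus of codimension $m-k+1\geq2$. Where they are independent, let $E'\supset E$ be obtained by adjoining the $\eta_j/(z-q)$. The map $E'\to E'/E=\C^k$ provides $k$ independent covectors on $E'_q$, and $E$ is recovered as its kernel. Do this at every point which carries vectors, and restore the degree by moving along the chain at $\infty$. The result is an isomorphism in codimension one between two smooth stacks, so it identifies their Cox rings. It changes $\det R\Gamma$ by a line bundle of level zero and preserves the subgroup of such bundles. Hence it preserves the level.
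\end{proof}

From now on we write $V_{\vec p}=V_{\vec p}(B;n,0;B)$.

\subsection{The level one determinants}

Take variables $\tau_s$ and $x_{r,i}$, with $0\leq r,s<m$ and $i\in[n]$. Extend the first index to $\Z$ by
\[
\tau_{s+m}=\tau_s,\qquad x_{r+m,i}=p_i\,x_{r,i}.
\]
For $s\in\Z$ and $I\subset[n]$, possibly empty, put
\begin{equation}\label{theta}
\theta_{s,I}=\tau_s\det(x_{r,i})_{s\leq r<s+|I|,\ i\in I}.
\end{equation}
Let $A_{\vec p}\subset\C[\tau,x]$ be the algebra generated by these polynomials, graded by degree in $\tau$. For $m=2$ they are versions of the determinants in \cite{CT}.

\begin{lemma}\label{map}
There is a graded homomorphism $V_{\vec p}\to\C[\tau,x]$ whose image contains $A_{\vec p}$.
\end{lemma}

\begin{proof}
Take the trivial bundle with basis $\bv_0,\ldots,\bv_{m-1}$, and set $\bv_{r+m}=z\bv_r$. Let $E^s$ be generated near $0$ by the $\bv_r$ with $r\geq s$, and near $\infty$ by those with $r<m-s$. This defines a point $o\in\cM$. The values of the $i$-th covector on the $\bv_r$ are the coordinates $x_{r,i}$.

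The bundles $\cL_{(s,0)}$, $0\leq s<m$, and $\cL_{(0,s)}\cL_{(0,0)}^{-1}$, $0<s<m$, form a basis of $\Pic(\cM)$. Trivialize their fibers at $o$. Send an element of degree $\cL$ to its value at $o$, which is a polynomial in $x$, multiplied by $\prod\tau_s^{\mu_s}$. Here $\mu_s$ is the exponent of $\cL_{(s,0)}$ in $\cL$. The $\mu_s$ sum to the level, and they are non-negative when the element is non-zero.

Let $\mathcal F=\cE^{(s,\,m-s-|I|)}$, which has Euler characteristic $|I|$. The covectors indexed by $I$ give a map $R\Gamma(\mathcal F)\to\cO^I$, whose determinant is a level one element of $V_{\vec p}$. At $o$ the complex $R\Gamma(\mathcal F)$ is the vector space with basis $\bv_s,\ldots,\bv_{s+|I|-1}$. So this element maps to a non-zero multiple of $\theta_{s,I}$.
\end{proof}

\subsection{The $K$-Pieri rule and the Hilbert function}

Let $F_K$ be the number of distinct products of $K$ monomials of the form
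\begin{equation}\label{diag}
\tau_s\,x_{\overline s,i_1}\,x_{\overline{s+1},i_2}\cdots x_{\overline{s+k-1},i_k},\qquad i_1<\cdots<i_k,
\end{equation}
where a bar denotes the residue in $\{0,\ldots,m-1\}$.

\begin{lemma}\label{count}
We have $\dim(V_{\vec p})_K=F_K$ for admissible $\vec p$, and $\dim(A_{\vec p})_K\geq F_K$ for generic $\vec p$.
\end{lemma}

\begin{proof}
Work in the level $K$ fusion ring, a quotient of the representation ring. Let $[\lambda]$ be the class of the irreducible representation of highest weight $\lambda$. Put $h_r=[r\omega_1]$ and $h=h_0+\cdots+h_K$. By the Cauchy formula, a point carrying $k<m$ covectors contributes
\[
\sum_{\lambda_1\leq K}\dim S^\lambda(\C^k)\,[\lambda],
\]
where $S^\lambda$ is the Schur functor. We claim that this equals $h^k$. Indeed, $h^k=\sum_\lambda\dim S^\lambda(\C^k)\,J_\lambda$, where $J_\lambda$ is the $k\times k$ Jacobi--Trudi determinant with $h_r$ replaced by $0$ for $r>K$. If $\lambda_1>K$, its first row vanishes. Otherwise all indices in it are less than $K+m$. As $h_r=0$ in the fusion ring for $K<r<K+m$, we then have $J_\lambda=[\lambda]$.

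It follows that $\dim(V_{\vec p})_K$ is the total number of summands in the products $[\mu]h^n$, as $\mu$ runs over the weights of level $K$. Write $\mu=\sum_{s=0}^{m-1}\mu_s\omega_s$ with $\sum\mu_s=K$, and picture it as $K$ indistinguishable particles on $\Z/m\Z$. The $K$-Pieri rule \cite[Section 4]{M1} says that $[\mu]h$ has one summand for each choice of integers $0\leq f_s\leq\mu_s$, obtained by moving $f_s$ particles from $s$ to $s+1$. Record an initial position and $n$ successive moves by $\prod\tau_s^{\mu_s}\prod x_{s,i}^{f_{s,i}}$. Following individual particles, we see that these records are exactly the products counted by $F_K$.

For the second assertion take $p_i=\epsilon^{-mi}$, and rescale $x_{r,i}$ by $\epsilon^{-ri}$ for $0\leq r<m$. By the rearrangement inequality, the dominant term of $\theta_{s,I}$ as $\epsilon\to0$ is \eqref{diag}. Products with distinct dominant terms are independent for small $\epsilon$, and hence for generic $\vec p$.
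\end{proof}

\section{Periodic tableaux and the polarized algebra}\label{tableaux}

In this section we construct a multilinear version of $A_{\vec p}$ and prove the analogue of the Koszul property for it. Having the positions as variables makes a weight order available which is lost when they are given values.

\subsection{The polarized algebra}

Fix $N\geq1$. Take variables $\xi_{r,j}$ and invertible variables $z_j$, with $0\leq r<m$ and $j\in[N]$, and set $\xi_{r+m,j}=z_j\xi_{r,j}$. For $J\subset[N]$ let $T_K(J)$ be the vector space with basis
\[
\tau_{s_1}\cdots\tau_{s_K}\prod_{j\in J}\xi_{r_j,j},\qquad 0\leq s_1\leq\cdots\leq s_K<m,\quad r_j\in\Z.
\]
It is a free module of finite rank over $\C[z_j^{\pm1}:j\in J]$. Define $\Theta_{s,I}$ by \eqref{theta} with $\xi$ in place of $x$. Let $M_K(J)\subset T_K(J)$ be the submodule generated by the products
\[
\Theta_{s_1,I_1}\cdots\Theta_{s_K,I_K},\qquad J=I_1\sqcup\cdots\sqcup I_K.
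\]
We abbreviate $T_K=T_K([N])$, $M_K=M_K([N])$ and $Z=\C[z_1^{\pm1},\ldots,z_N^{\pm1}]$. For $K\geq1$, multiplication defines a bar complex of $Z\rtimes\fS_N$-modules, with terms
\begin{equation}\label{bar}
\mathrm{Bar}_k=\bigoplus M_{K_1}(J_1)\otimes_\C\cdots\otimes_\C M_{K_k}(J_k).
\end{equation}
The sum is over all $[N]=J_1\sqcup\cdots\sqcup J_k$ and $K=K_1+\cdots+K_k$, with $K_i\geq1$ and $J_i$ possibly empty.

\subsection{Columns}

A \emph{column} is a pair $u=(s,L)$, where $s\in\Z$ and $L$ is a set of integers, called letters, which are distinct modulo $N$. We place the letters in increasing order in the rows $s,\ldots,e-1$, where $e=s+|L|$. The \emph{support} of $u$ is the set of residues of its letters in $[N]$. For $\ell=j+Nd$ with $j\in[N]$, let $X_{r,\ell}=\xi_{r+md,j}$. Put
\[
[u]=\tau_s\det(X_{r,\ell})_{s\leq r<e,\ \ell\in L},
\]
and let $\ini(u)$ be $\tau_s$ times the product of the diagonal entries. Up to sign, the $[u]$ are the products of a $\Theta_{s,I}$ with a Laurent monomial in the $z_j$, $j\in I$. Both $[u]$ and $\ini(u)$ are unchanged by the translation $\psi(s,L)=(s-m,L+N)$.

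The height function of $u$ is $h_u(\ell)=s+\#\{\ell'\in L:\ell'\leq\ell\}$. We write $u\leq u'$ if $h_u\geq h_{u'}$. This means that $u$, placed to the left of $u'$, forms a semistandard skew tableau with it. Note that $u<\psi u$. If $u$ and $u'$ have disjoint supports, the maximum and minimum of $h_u,h_{u'}$ are the height functions of columns $u\wedge u'$ and $u\vee u'$. Each letter keeps its row in passing to this pair, so
\[
\ini(u)\ini(u')=\ini(u\wedge u')\ini(u\vee u').
\]

We attach two weights to a column. Give $\xi_{r,j}$ the weight $(Nr+mj)^2$ for every $r\in\Z$, give $\tau_s$ weight $0$, and extend additively to the basis of $T_K(J)$. Then $X_{r,\ell}$ has weight $(Nr+m\ell)^2$. By the rearrangement inequality, $\ini(u)$ is the unique term of $[u]$ of highest weight. We denote that weight by $w(u)$. The second weight is the convergent sum
\[
w'(u)=\sum_{\ell,\ell'\in\Z}2^{-|\ell-\ell'|}\big(h_u(\ell)-h_u(\ell')\big)^2.
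\]
Both weights are $\psi$-invariant.

\begin{lemma}\label{straighten}
Let $u,u'$ be incomparable columns with disjoint supports. Then
\[
w'(u\wedge u')+w'(u\vee u')<w'(u)+w'(u'),
\]
and there is an identity
\begin{equation}\label{str}
[u][u']=[u\wedge u'][u\vee u']+\sum c_{v,v'}[v][v'],
\end{equation}
in which each pair $v,v'$ has the same letters as $u,u'$, and $w(v)+w(v')<w(u)+w(u')$.
\end{lemma}

\begin{proof}
By convexity, the inequality holds weakly for each summand of $w'$. It is strict when $h_u-h_{u'}$ has opposite signs at $\ell$ and $\ell'$, and such a pair exists.

Let the row intervals of $u,u'$ be $[s,e)$ and $[s',e')$. The $X_{r,\ell}$ with $\ell\in L\cup L'$ behave as independent variables in expressions which use each letter once. Write $D(Y,L)$ for the minor with rows $Y$ and letters $L$. If $s<s'$ and $e'<e$, then, with the signs of the Laplace expansion,
\[
D([s,e),L)\,D([s',e'),L')=\sum_{\substack{S\subset L\\ |S|=e-e'}}\pm D([s,e'),L\setminus S)\,D([s',e),L'\cup S).
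\]
To see this, expand the last factor along $S$ and then sum over $S$. Every choice of rows for $S$ other than $[e',e)$ gives a minor with a repeated row.

We may therefore assume that the two row intervals are the columns of a skew shape. The standard basis theorem for skew Schur modules \cite[Theorem II.2.16]{ABW} expresses $[u][u']$ as a combination of products $[v][v']$ with $v\leq v'$, of that shape and with the same letters. The monomial $\ini(v)\ini(v')$ records the row of each letter, so these monomials are distinct. Those of highest weight in the combination cannot cancel. Hence there is just one, and it equals $\ini(u)\ini(u')$. This gives \eqref{str}.
\end{proof}

\subsection{Standard tableaux and the bar complex}

\begin{definition}
A \emph{periodic tableau} $\mathbf T$ of level $K$ on $J$ is a multiset of $K$ $\psi$-orbits of columns whose supports partition $J$. It is \emph{standard} if the union of the orbits is a chain. We let $[\mathbf T]$ and $\ini(\mathbf T)$ be the products over the orbits. The weight of $\mathbf T$ is the sum of the pairs $(w,w')$, and weights are ordered lexicographically.
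\end{definition}

\begin{proposition}\label{basis}
The standard periodic tableaux give a basis of $M_K(J)$. If $\mathbf T$ is not standard, then $[\mathbf T]$ is a combination of standard tableaux of smaller weight.
\end{proposition}

\begin{proof}
Only finitely many tableaux of level $K$ have $w$ below a given bound, as one sees by choosing representatives with $0\leq s<m$. The second assertion, and with it spanning, follows by induction from Lemma \ref{straighten}.

For independence it suffices to recover a standard $\mathbf T$ from $\ini(\mathbf T)$. List all columns in its orbits, with multiplicity, as a chain $\cdots\leq u_c\leq u_{c+1}\leq\cdots$. The factors $\tau_s$ determine the weakly decreasing sequence of starting rows $s_c$, up to reindexing. A factor $\xi_{\rho,j}$ says that the letter $j+Nd$ lies in row $\rho-md$, for every $d$. So we know the letters in each row $r$. They occupy consecutive columns in increasing order, beginning with the first $c$ for which $s_c\leq r$. This determines $\mathbf T$.
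\end{proof}

\begin{proposition}\label{barexact}
The complex \eqref{bar} is exact in all degrees $k<K$.
\end{proposition}

\begin{proof}
Take the polynomial ring on the $\psi$-orbits of columns. Divide it by the products of two orbits whose supports meet or whose union is not a chain, and call the quotient $\Gamma$. Filter \eqref{bar} by total weight, using the bases of Proposition \ref{basis}. This filtration is well ordered. By the same proposition, its associated graded complex is the part of the bar complex of $\Gamma$ which has degree $K$ and uses each element of $[N]$ once. Each multidegree of that complex involves finitely many variables, and a quotient of a polynomial ring by quadratic monomials is Koszul \cite{Fr}. So the associated graded complex is exact for $k<K$, and hence so is \eqref{bar}.
\end{proof}

\section{Dunkl operators and specialization}\label{dunkl}

The modules $M_K$ are not flat over $Z$ in general. We now show that the failure of flatness involves only representations of symmetric groups which the specialization to $A_{\vec p}$ does not see. We write $\sigma_{ij}\in\fS_N$ for a transposition.

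\subsection{Dunkl operators}

\begin{definition}
A \emph{Dunkl module} with parameter $\kappa$ is a finitely generated $Z\rtimes\fS_N$-module with $\C$-linear operators $y_1,\ldots,y_N$ such that, for all $f\in Z$,
\begin{equation}\label{comm}
[y_i,f]=\frac{\partial f}{\partial z_i}-\frac1\kappa\sum_{j\neq i}\frac{f-\sigma_{ij}(f)}{z_i-z_j}\,\sigma_{ij}.
\end{equation}
\end{definition}

No relations among the $y_i$ will be needed.

\begin{proposition}\label{operators}
The modules $T_K$, $M_K$ and $T_K/M_K$ are Dunkl modules with parameter $\kappa=K+m$.
\end{proposition}

\begin{proof}
We work with one monomial $\tau_{s_1}\cdots\tau_{s_K}$ at a time, $0\leq s_c<m$. Write $\prod_j\xi_{r_j,j}$ as $\bv_{r_1}\otimes\cdots\otimes\bv_{r_N}$. Let $\chi$ of a statement be $1$ if it is true and $0$ otherwise. Let $\varrho_{ij}$ act on the factors $i$ and $j$, in that order, by the finite sum
\[
\varrho(\bv_\alpha\otimes\bv_\beta)=\sum_{k\in\Z}\big(\chi(\beta+km\leq\alpha)-\chi(k\leq0)\big)\,\bv_{\beta+km}\otimes\bv_{\alpha-km}.
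\]
Replacing $\alpha$ by $\alpha+m$, or $\beta$ by $\beta+m$, gives $[\varrho_{ij},z_i]=z_i\sigma_{ij}=-[\varrho_{ij},z_j]$. Therefore
\[
[\varrho_{ij},f]=z_i\,\frac{f-\sigma_{ij}(f)}{z_i-z_j}\,\sigma_{ij}.
\]
Let $g_i$ act on the $i$-th factor by $\bv_\alpha\mapsto g(\alpha)\bv_\alpha$, where
\[
g(\alpha)=\alpha+\sum_{c=1}^K\Big\lfloor\frac{\alpha-s_c}{m}\Big\rfloor .
\]
Since $g(\alpha+m)=g(\alpha)+\kappa$, the operators $y_i=(\kappa z_i)^{-1}(g_i-\sum_{j\neq i}\varrho_{ij})$ satisfy \eqref{comm} on $T_K$.

We must show that they preserve $M_K$, and by \eqref{comm} it is enough to check this on generators over $Z$. By Proposition \ref{basis} we may use products $\Theta=\prod\Theta_{s_c,I_c}$ which come from standard tableaux. With $e_c=s_c+|I_c|$, these satisfy
\begin{equation}\label{nonest}
s_c<s_{c'}+km\quad\Longrightarrow\quad e_c\leq e_{c'}+km .
\end{equation}
Let $\Theta_{s,I}$ be the factor with $i\in I$, and put $e=s+|I|$. Write $\Theta=\sum_{s\leq\alpha<e}\Theta^\alpha$, where $\Theta^\alpha$ has $\bv_\alpha$ in position $i$.

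First consider $\sum_{j\in I\setminus i}\varrho_{ij}\Theta$. It is alternating in $I\setminus i$. In each of its terms the indices in the positions $I$ lie in $[s,e)$ and have the same sum as in $\Theta$. So they are a permutation of $[s,e)$. A term with $\bv_\alpha\otimes\bv_\beta$ in positions $i,j$ can thus arise under $\varrho_{ij}$ only from itself or from its transpose. The first contributes $\chi(\beta<\alpha,\ \beta\equiv\alpha\bmod m)$. The second has the opposite sign in $\Theta$, and contributes $\chi(\beta<\alpha)$. Hence
\begin{equation}\label{same}
\sum_{j\in I\setminus i}\varrho_{ij}\Theta=\sum_\alpha\Big(\alpha-s+\Big\lfloor\frac{\alpha-s}{m}\Big\rfloor\Big)\Theta^\alpha .
\end{equation}

Next let $\Theta_{s',I'}$ be another factor, with $e'=s'+|I'|$, and put $G_k=\sum_{j\in I'}z_i^kz_j^{-k}\sigma_{ij}$. This operator preserves $M_K$. Applied to $\Theta^\alpha$, it gives a sum over $\beta\in[s',e')$, in which $\bv_{\beta+km}$ is put in position $i$ and $\bv_{\alpha-km}$ replaces $\bv_\beta$ in the alternating factor. If $\alpha-km\in[s',e')$, only $\beta=\alpha-km$ survives, and $G_k\Theta^\alpha=\Theta^\alpha$. Whether or not this happens, every surviving term has $\chi(\beta+km\leq\alpha)=\chi(s'+km\leq\alpha)$. Consequently
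\[
\sum_{j\in I'}\varrho_{ij}\Theta=\sum_k\big(\chi(s'+km\leq s)-\chi(k\leq0)\big)G_k\Theta+\sum_\alpha\ \sum_{k:\ s<s'+km\leq\alpha}G_k\Theta^\alpha .
\]
The first sum lies in $M_K$. In the second, \eqref{nonest} gives $\alpha-km\in[s',e')$, so each summand is $\Theta^\alpha$. Counting the values of $k$, we get
\begin{equation}\label{other}
\sum_{j\in I'}\varrho_{ij}\Theta\equiv\sum_\alpha\Big\lfloor\frac{\alpha-s'}{m}\Big\rfloor\Theta^\alpha\pmod{M_K}.
\end{equation}
Adding \eqref{same} and the congruences \eqref{other} gives $\sum_{j\neq i}\varrho_{ij}\Theta\equiv g_i\Theta$ modulo $M_K$, as required.
\end{proof}

\subsection{Fibers of Dunkl modules}

Let $\kappa\geq3$ be an integer. Fix $q\in(\C^*)^N$, with maximal ideal $\fm_q\subset Z$, residue field $\C_q$, and local coordinates $\zeta_i=z_i-q_i$. Its stabilizer $W\subset\fS_N$ is a product of symmetric groups. We label the irreducible representations of $W$ by tuples of partitions, a single row standing for the trivial representation. Write $\lambda\prec\mu$ if $\lambda\neq\mu$ and each component of $\lambda$ is dominated by, and has the same $\kappa$-core as, the corresponding component of $\mu$.

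For a $W$-module $E$, the standard module of the rational Cherednik algebra of $W$ with parameter $1/\kappa$ is $\Delta(E)=\C[\zeta]\otimes E$. It carries the action of $\C[\zeta]\rtimes W$ and the operators
\begin{equation}\label{standard}
f\otimes v\longmapsto\frac{\partial f}{\partial\zeta_i}\otimes v-\frac1\kappa\sum_{j\neq i,\ q_j=q_i}\frac{f-\sigma_{ij}(f)}{\zeta_i-\zeta_j}\otimes\sigma_{ij}v .
\end{equation}
We use the following known result; see \cite{GGOR} and \cite[Theorem 6.11]{Ro}, or \cite[Theorem 4.1]{DG} for a direct proof of the ordering. The case of a product of symmetric groups follows by taking external tensor products.

\begin{theorem}\label{catO}
The module $\Delta(\mu)$ has finite length and a unique simple quotient $L(\mu)$. Every composition factor of the kernel of $\Delta(\mu)\to L(\mu)$ is an $L(\lambda)$ with $\lambda\prec\mu$.
\end{theorem}

\begin{proposition}\label{tor}
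Let $M$ be a Dunkl module with parameter $\kappa$, and let $k>0$. If $\lambda$ occurs in $\Tor_k^Z(\C_q,M)$, then $\lambda\prec\mu$ for some $\mu$ occurring in $E=M/\fm_qM$.
\end{proposition}

\begin{proof}
Let $\gr M$ be the associated graded module for the $\fm_q$-adic filtration. We claim that the kernel of the surjection $\Delta(E)\to\gr M$ is stable under \eqref{standard}.

Let $\mathfrak a$ be the ideal of the $\fS_N$-orbit of $q$. By \eqref{comm} and induction, $y_i\mathfrak a^{l+1}M\subset\mathfrak a^lM$. Suppose that $\sum f_\alpha\otimes\bar v_\alpha$ is in the kernel, with each $f_\alpha$ homogeneous of degree $l$. By the Chinese remainder theorem, we can choose lifts $v_\alpha\in M$ which lie in $\fm_{q'}^{l+1}M$ for all other points $q'$ of the orbit. Then $\sum f_\alpha v_\alpha\in\mathfrak a^{l+1}M$. Applying $y_i$ shows that $\sum[y_i,f_\alpha]v_\alpha\in\fm_q^lM$. When $\sigma_{ij}\notin W$ we have $\sigma_{ij}v_\alpha\in\fm_q^{l+1}M$, so these terms of \eqref{comm} can be dropped. What remains is \eqref{standard}, which proves the claim.

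Thus $\gr M$ has a finite filtration with quotients $L(\nu)$, where each $\nu$ satisfies $\nu\preceq\mu$ for some $\mu$ in $E$. Now $\Tor_0^{\C[\zeta]}(\C,L(\nu))=\nu$, and the higher $\Tor$ groups of $L(\nu)$ contain only $\lambda\prec\nu$. This follows from Theorem \ref{catO} by induction on $\nu$, because $\Delta(\nu)$ is free over $\C[\zeta]$. So the conclusion holds for $\Tor_k^{\C[\zeta]}(\C,\gr M)$. Finally, filter the Koszul complex of $\zeta_1,\ldots,\zeta_N$ on $M$ by powers of $\fm_q$. The resulting spectral sequence converges by the Artin--Rees lemma, and exhibits $\Tor^Z_k(\C_q,M)$ as a $W$-equivariant subquotient of $\Tor_k^{\C[\zeta]}(\C,\gr M)$.
\end{proof}

\subsection{Specialization}

Let $\vec p\in(\C^*)^n$ and $U=\C^n$. Let $z_j$ act on the $j$-th factor of $U^{\otimes N}$ by $\mathrm{diag}(p_1,\ldots,p_n)$. For a $Z\rtimes\fS_N$-module $M$, put
\[
\Phi_{\vec p}(M)=(U^{\otimes N}\otimes_ZM)_{\fS_N}.
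\]
This functor is right exact, with derived functors $\Tor^Z_k(U^{\otimes N},M)_{\fS_N}$. We call $M$ \emph{acyclic} if these vanish for $k>0$.

Tensoring with the basis vector of $U^{\otimes N}$ indexed by $(i_1,\ldots,i_N)$ amounts to the substitution $\xi_{r,j}\mapsto x_{r,i_j}$, $z_j\mapsto p_{i_j}$. In this way $\Phi_{\vec p}(T_K)$ is the space of polynomials of degree $K$ in $\tau$ and $N$ in $x$. The image of $\Phi_{\vec p}(M_K)$ in it is the corresponding component $(A_{\vec p})_{K,N}$ of $A_{\vec p}$.

\begin{proposition}\label{special}
Suppose that $\vec p$ is admissible and $K\geq1$. Then $M_K$ is acyclic, and $\Phi_{\vec p}(M_K)\to(A_{\vec p})_{K,N}$ is an isomorphism.
\end{proposition}

\begin{proof}
The module $U^{\otimes N}$ is the sum of its eigenspaces $U_q$, for $q\in\{p_1,\ldots,p_n\}^N$. The $k$-th derived functor of $\Phi_{\vec p}$ is therefore the sum, over the orbits of such $q$, of
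\[
\big(U_q\otimes\Tor^Z_k(\C_q,M)\big)_W .
\]
By Schur--Weyl duality and admissibility, each component of a tuple $\lambda$ occurring in $U_q$ has fewer than $m$ rows. Call $\lambda$ \emph{narrow} if each component has at most $K$ columns. If $\lambda$ is narrow and occurs in $U_q$, all its hook lengths are less than $\kappa=K+m$. Its components are then $\kappa$-cores, and no other partition of the same size has the same core. We conclude:
\begin{equation}\label{core}
\text{if $\lambda$ is narrow and $\lambda\prec\mu$ for some $\mu$, then $\lambda$ does not occur in $U_q$.}
\end{equation}

The module $M_K$ is generated by elements which are alternating in each of $K$ sets partitioning $[N]$. So every constituent of $M_K/\fm_qM_K$ is narrow. A tuple dominated by a narrow one is narrow. Propositions \ref{operators} and \ref{tor} and \eqref{core} now show that $M_K$ is acyclic.

A constituent of the kernel of $M_K/\fm_qM_K\to T_K/\fm_qT_K$ is narrow, and it occurs in $\Tor_1^Z(\C_q,T_K/M_K)$. By Proposition \ref{tor} for $T_K/M_K$ and \eqref{core}, it does not occur in $U_q$. Hence $\Phi_{\vec p}(M_K)\to\Phi_{\vec p}(T_K)$ is injective.
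\end{proof}

\section{Structure of $V_{\vec p}(Q_0;a,b;Q_\infty)$}\label{structure}

We can now prove Theorem \ref{collide}. Theorem \ref{main}(1) follows from it by choosing the coordinate on $\PP^1$ so that the large parabolic subgroups sit at $0$ or $\infty$ and the other points lie in $\C^*$. Throughout this section $\vec p$ is admissible.

\subsection{The Koszul property}

\begin{theorem}\label{koszul}
The map of Lemma \ref{map} is an isomorphism $V_{\vec p}\cong A_{\vec p}$, and this algebra is Koszul.
\end{theorem}

\begin{proof}
As $\vec p$ varies, the spaces $\Phi_{\vec p}(M_K)$ are the fibers of a coherent sheaf on $(\C^*)^n$. So for generic $\vec p\,'$, Proposition \ref{special} gives
\[
\dim(A_{\vec p})_{K,N}=\dim\Phi_{\vec p}(M_K)\geq\dim\Phi_{\vec p\,'}(M_K)\geq\dim(A_{\vec p\,'})_{K,N}.
\]
The components with $N=0$ make up $\C[\tau]$ for every $\vec p$. Summing over $N\leq nK$ and using Lemma \ref{count}, we get $\dim(A_{\vec p})_K\geq F_K=\dim(V_{\vec p})_K$. The map of Lemma \ref{map} must therefore be injective, with image $A_{\vec p}$.

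Each term of \eqref{bar} is a sum of modules induced from external tensor products of modules $M_{K_i}(J_i)$. By the K\"unneth formula and Proposition \ref{special}, these terms are acyclic, and $\Phi_{\vec p}$ carries \eqref{bar} to the part of the bar complex of $A_{\vec p}$ of bidegree $(K,N)$. By Proposition \ref{barexact}, the sequence
\[
\mathrm{Bar}_K\to\mathrm{Bar}_{K-1}\to\cdots\to\mathrm{Bar}_1\to0
\]
is exact. The kernel of a surjection of acyclic modules is acyclic. Working from the right, we see that all kernels in this sequence are acyclic, so it stays exact after applying $\Phi_{\vec p}$. For $N=0$ we have the bar complex of the polynomial ring $\C[\tau]$. Thus $\Tor_k^{A_{\vec p}}(\C,\C)_K=0$ for all $k<K$.
\end{proof}

By Lemma \ref{nodual}, $V_{\vec p}(B;a,b;B)$ is Koszul, and hence so is its retract $V_{\vec p}(Q_0;a,b;Q_\infty)$.

\begin{remark}
The proof also gives a presentation of $V_{\vec p}$. The $m2^n$ determinants $\theta_{s,I}$ with $0\leq s<m$ are a basis of level one. The relations in $M_2$ are spanned by the identities \eqref{str}, and $\Phi_{\vec p}$ is right exact. So all relations follow from the classical two-column straightening identities for minors with consecutive rows, after the substitution $\theta_{s+m,I}=(\prod_{i\in I}p_i)\,\theta_{s,I}$.
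\end{remark}

\subsection{The Gorenstein property}

\begin{proposition}
The algebra $V=V_{\vec p}(Q_0;a,b;Q_\infty)$ is factorial and has rational singularities. In particular, it is Gorenstein.
\end{proposition}

\begin{proof}
For sufficiently many distinct points, the algebra of conformal blocks with full flags on $\PP^1$ is the Cox ring of a smooth projective variety of Fano type \cite[Theorem 5.1 and proof of Theorem 5.3]{MY}. Such a Cox ring has log terminal, hence rational, singularities \cite[Theorem 4.7]{GOST}. Direct summands inherit rational singularities \cite{Bo}, so the same is true for every parabolic type at any distinct points of $\PP^1$.

A product of general linear groups acts on $V$, mixing the vectors or covectors at each point. By the Cauchy formula, the invariants of a maximal unipotent subgroup form one of the Cox rings just considered. A finitely generated algebra with a reductive group action has rational singularities if these invariants do \cite{Po}. So $V$ has rational singularities, and is Cohen--Macaulay.

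For factoriality we argue as in \cite[Lemma 1.1]{Fe}. The divisor of $t$ is reduced and irreducible, so $t$ is prime in $V$. Moreover $V[t^{-1}]=R[t^{\pm1}]$, where $R$ is the ring of $\SL_m(\C)$-invariant functions on
\[
\SL_m(\C)/[Q_0,Q_0]\times((\C^m)^*)^a\times(\C^m)^b\times\SL_m(\C)/[Q_\infty,Q_\infty].
\]
The ring $R$ is factorial, being the invariants of a connected semisimple group in a factorial ring. Nagata's criterion shows that $V$ is factorial. A factorial Cohen--Macaulay affine algebra is Gorenstein \cite[Corollary 3.3.19]{BH}.
\end{proof}

\section{Three large parabolic subgroups}\label{converse}

This section proves Theorem \ref{main}(2). Two cases are immediate from the discussion of retracts. If $C$ has positive genus, forget all points but one, and let $\omega_s\neq0$ be a character of its parabolic subgroup. The center of $\SL_m(\C)$ forces every level one block to have weight $0$. By the factorization rules there are blocks of weight $m\omega_s$ at high level, so the algebra is not generated in level one. If $C=\PP^1$, $m=3$, and three of the $P_i$ are large, then the three-point algebra with full flags is a retract. It is a cubic hypersurface \cite[Theorem 10]{M2}, so it is not Koszul.

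There are no large subgroups for $m=2$. It remains to prove the following.

\begin{proposition}\label{fail}
Let $m\geq4$ and $n\geq m+2$. If the $P_i$ are proper and at least three are large, then $V_{\PP^1,\vec p}(\vec P)$ is not generated in level one.
\end{proposition}

\subsection{An obstruction in level two}

Let $S_i\subset\Z$ be the set of $s$ for which $\omega_s$ is a character of $P_i$. A \emph{datum} is a choice of $u_i,v_i\in S_i$ such that
\[
0\leq d_i:=v_i-u_i\leq m/2,\qquad\sum_i(u_i+v_i)=mc\quad\text{for some }c\in\Z .
\]
It specifies the level two component $H^0(\cL_{\vec u}\otimes\cL_{\vec v})$ of $V_{\PP^1,\vec p}(\vec P)$. A product of two level one elements lying in this component corresponds to a pair $\{I,I^c\}$ of complementary sets of indices with $d_i>0$. One factor uses $v_i$ for $i\in I$ and $u_i$ elsewhere, and the other does the same for $I^c$.

\begin{lemma}\label{obstruct}
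Suppose that a datum has $d_1,d_2,d_3\geq2$. Suppose also that there is a $0$--$1$ matrix with $m-4$ rows, all row sums congruent to $c$ modulo $2$, and column sums
\[
(d'_1,\ldots,d'_n)=(d_1-2,\ d_2-2,\ d_3-2,\ d_4,\ldots,d_n).
\]
Then $V_{\PP^1,\vec p}(\vec P)$ is not generated in level one.
\end{lemma}

\begin{proof}
Append four rows, the indicator vectors of the subsets of $\{1,2,3\}$ whose size has the parity of $c$. We obtain columns $C_1,\ldots,C_n\in\{0,1\}^m$ with sums $d_i$. No signed sum $\sum\epsilon_iC_i$, $\epsilon_i=\pm1$, is a constant vector. Indeed, on the new rows this would require $\epsilon_1+\epsilon_2=\epsilon_1+\epsilon_3=\epsilon_2+\epsilon_3=0$ for even $c$, and $\epsilon_1=\epsilon_2=\epsilon_3=\epsilon_1+\epsilon_2+\epsilon_3$ for odd $c$.

Let $n_r$ be the $r$-th row sum and $k_r=(n_r-c)/2$, so that $\sum k_r=-\sum u_i$. Choose a bundle $E$ with full flags such that $E^{\vec u}=\bigoplus_r\cO(k_r)$, and such that $E^{u_i}/E^{v_i}$ is the coordinate quotient of the fiber at $p_i$ given by $C_i$. The modification attached to $I$ has splitting type
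\[
(k_r)_r-\sum_{i\in I}C_i=\frac12\Big(\sum_{i\notin I}C_i-\sum_{i\in I}C_i-(c,\ldots,c)\Big).
\]
This is not constant. So every product of level one elements in our component vanishes at $E$.

Now let $F=\cO(\lfloor c/2\rfloor-1)\oplus\cO(\lceil c/2\rceil-1)$, with a general linear form on each fiber $F_{p_i}$. These forms define
\[
\mathcal G=\ker\Big(\cE^{\vec u}\otimes F\to\bigoplus_i\cE^{u_i}/\cE^{v_i}\Big).
\]
This sheaf has Euler characteristic $0$, and $\det R\Gamma(\mathcal G)^{-1}=\cL_{\vec u}\otimes\cL_{\vec v}$. The canonical section of this line bundle is non-zero where $\mathcal G$ has no cohomology. At $E$, the sheaf is the sum of the kernels of maps $F(k_r)\to\C^{n_r}$, where $F(k_r)=\cO(\lfloor n_r/2\rfloor-1)\oplus\cO(\lceil n_r/2\rceil-1)$. Each such map is bijective on global sections for suitable coordinate forms, by interpolation, and hence for general forms. So the section does not vanish at $E$.
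\end{proof}

The matrices will come from the following lemma, a form of the known description of the parity polytope by inequalities.

\begin{lemma}\label{matrix}
Let $0\leq d_i'\leq l$ and $\sum d_i'\equiv lc\pmod2$. Suppose that
\[
\delta(Y):=\sum_{i\in Y}(l-d'_i)+\sum_{i\notin Y}d'_i\geq l-1
\]
for every $Y\subset[n]$ with $|Y|\not\equiv c\pmod 2$. Then some $0$--$1$ matrix with $l$ rows has column sums $d'_i$ and all row sums congruent to $c$ modulo $2$.
\end{lemma}

\begin{proof}
Among matrices with these column sums, take one with the fewest rows of the wrong parity. Their number is even; suppose that it is positive. If two of them differed in some column, exchanging those entries would correct both. So they all equal the indicator vector of one set $Y$. The sum of the Hamming distances of the rows from $Y$ is $\delta(Y)$. There are at most $l-2$ correct rows, each at odd distance, so one of them is at distance at least $3$. Take two entries in which it differs from $Y$, and exchange them with the corresponding entries of two different wrong rows. All three rows are now correct, a contradiction.
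\end{proof}

\subsection{Proof of Proposition \ref{fail}}

After passing to a retract, we may assume that modulo $m$ each $S_i$ is either $\{0,\alpha_i\}$ with $1\leq|\alpha_i|\leq m/2$, or $\{-1,0,1\}$, and that three of the $P_i$ are still large. In the first case put $\gamma_i=|\alpha_i|$. In the second put $\alpha_i=1$ and $\gamma_i=2$. Then $P_i$ is large exactly when $\gamma_i\geq2$.

In constructing a datum, we \emph{stretch} an index by taking $d_i=\gamma_i$, and we \emph{fix} it by taking $u_i=v_i\in\{0,\alpha_i\}$. Indices which are not mentioned are fixed at $0$. We will use one observation twice.

\begin{itemize}
\item[$(*)$] If three indices have $\gamma_i=2$, and the subset sums of the other $\alpha_j$ cover $\Z/m\Z$, then Lemma \ref{obstruct} applies.
\end{itemize}
Indeed, stretch those three and fix the others so that $\sum u_i\equiv-3\pmod m$. Then $c$ is even, and the zero matrix will do.

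\smallskip
\emph{Case 1: $m=4$ and all $|\alpha_i|=2$.} Keep six points. Then $V[t^{-1}]=R[t^{\pm1}]$, where $V$ is the Cox ring and $R$ is the ring of $\mathrm{SO}_6(\C)$ invariants of six isotropic vectors in $\bigwedge^2\C^4$. The outer automorphism preserves the divisor of $t$, so $\mathrm O_6(\C)/\mathrm{SO}_6(\C)$ acts on $V$. Each level one generator is even or odd under this action. The only odd multilinear invariant is the determinant of all six vectors. It vanishes when three of the corresponding planes equal $\Pi$ and three equal a complement of $\Pi$. The six-point generator does not vanish there, since the modified bundle is $\cO(-3)^4$. So all level one generators are even, while $V$ contains the odd element $t^K\det$ for large $K$.

\smallskip
\emph{Case 2: $m\geq6$ is even and all $|\alpha_i|=2$, or $m=6$ and at least six $|\alpha_i|$ equal $3$.} Let $d=2$ or $3$ accordingly. Stretch six indices with $\gamma_i=d$, and fix the rest, so that $\sum u_i\equiv-3d\pmod m$. For $d=2$ this is possible because $n-6\geq m/2-1$. For $d=3$ we can use $(0,0,0,-3,-3,-3)$ on the six indices.

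A shift identifies our component with the level two blocks which have three weights $\omega_d$ and three weights $\omega_{m-d}$. Its dimension is the sum of the squares of the multiplicities in the fusion product $[\omega_d]^3$. Fusion with $\omega_d$ is computed by the Pieri rule for vertical strips, discarding weights of level above two. The multiplicities are $1,3,2,1$ for $d=2$, and $4,2,2$ for $d=3$. The dimensions are therefore $15$ and $24$. The products of level one elements correspond to pairs $\{I,I^c\}$ in a set of size six with $d|I|\equiv3d\pmod m$. There are at most $11$ and $16$ of these, respectively, so they do not span.

\smallskip
\emph{Case 3: $m=6$ and four or five $|\alpha_i|$ equal $3$.} At least three other indices remain, each with $|\alpha_j|\in\{1,2\}$. At one of them take $\{u_j,v_j\}=\{0,\alpha_j\}$. Stretch three or two indices with $\gamma_i=3$, so that the non-zero $d_i$ are $(3,3,3,1)$ or $(3,3,2)$. The sum $\sum(u_i+v_i)$ is even. By fixing two more indices with $3\nmid\alpha_j$ we can make it divisible by $6$. Lemma \ref{obstruct} asks for two rows with column sums $(1,1,1,1)$ or $(1,1,0)$, and these exist for either parity of $c$.

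\smallskip
\emph{Case 4: all $\gamma_i\leq2$, and Cases 1 and 2 do not apply.} Either some $|\alpha_j|=1$, or $m$ is odd and all $|\alpha_j|=2$. In the first event we can choose three large indices so that some other index has $|\alpha_j|=1$. At least $m-1$ indices remain, and their subset sums form an interval of at least $m$ integers. In the second event they form a progression with difference $2$ and at least $m$ terms. In both events $(*)$ applies.

\smallskip
\emph{Case 5: some $\gamma_i\geq3$, and Cases 2 and 3 do not apply.} Here $m\geq6$. Let $H\subset\Z/m\Z$ be minimal among the subgroups which contain at least $|H|+2$ of the $\alpha_i$, including one with $|\alpha_i|\geq3$. The whole group has this property. Forget the indices with $\alpha_i\notin H$, and order the others so that $\gamma_1\geq\gamma_2\geq\cdots$. Then
\[
\gamma_1\geq3,\qquad\gamma_3\geq2,\qquad\gamma_j\leq m-4\quad\text{for }j>3.
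\]
Let $\Sigma\subset H$ be the set of subset sums of the $\alpha_j$ with $j>3$. There are at least $|H|-1$ such indices.

Suppose first that $\Sigma\neq H$. Let $H'$ be its stabilizer, of order $h$ and of index $g\geq2$ in $H$. We count as in Kneser's addition theorem. The image of $\Sigma$ in $H/H'$ has trivial stabilizer, so each $\alpha_j\notin H'$ enlarges the image of the subset sums of the preceding terms. Hence at most $g-2$ of these $\alpha_j$ lie outside $H'$, and at least $g(h-1)+1$ lie inside. In particular $h\geq2$.

If $g=h=2$, all $\alpha_j$ with $j>3$ are congruent to $m/2$. Then so are $\alpha_1,\alpha_2,\alpha_3$, contradicting the minimality of $H$. Otherwise $g(h-1)+1\geq h+2$, and minimality forces $|\alpha_i|=2$ whenever $\alpha_i\in H'$. So $m$ is even, $H'$ consists of the even residues, $|\alpha_j|=2$ for all $j>3$, and $\alpha_1$ is odd. Since $n-6\geq m/2-1$, we can apply $(*)$ to the indices $4,5,6$.

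Finally, suppose that $\Sigma=H$. Stretch the indices $1,2,3$. For $j>3$ choose $s_j,s'_j\in\{0,\alpha_j\}$ with
\[
v_1+u_2+v_3+\sum s_j\equiv u_1+v_2+u_3+\sum s_j'\equiv0\pmod m,
\]
and put $\{u_j,v_j\}=\{s_j,s_j'\}$. This is a datum. Let $\phi=d_1-d_2+d_3\in[0,m/2]$ and $\rho=\sum_{j>3}d_j$. The difference of the two displayed sums is $\phi+\sum_{j>3}\pm d_j$, and it is congruent to $mc$ modulo $2m$. So $\rho\geq\phi$ if $c$ is even, and $\rho\geq m-\phi$ if $c$ is odd.

We check Lemma \ref{matrix} with $l=m-4$. The parity condition holds, since $\sum d_i\equiv mc\pmod2$. Also $d'_i\leq l/2$ for $i\leq3$, and $d_j\leq\min(d_3,l)$ for $j>3$. If $Y$ contains some $j>3$, then
\[
\delta(Y)\geq l-d_j+d_1+d_2+d_3-6\geq l-1 .
\]
If $Y\subset\{1,2,3\}$ and $c$ is even, then $Y$ is non-empty and
\[
\delta(Y)\geq l-2-d_1+d_2+d_3+\rho\geq l-2+2d_3\geq l .
\]
If $Y\subset\{1,2,3\}$ and $c$ is odd, then
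\[
\delta(Y)\geq d_1+d_2+d_3-6+\rho\geq l-2+2d_2\geq l .
\]
So Lemma \ref{obstruct} applies. This completes the proofs of Proposition \ref{fail} and Theorem \ref{main}. \qed

\begin{remark}\label{sharp}
Take $m=4$ and $n=5$, with multiples of $\omega_2$ at every point, so that all five parabolic subgroups are large. The invariants of five isotropic vectors $\eta_i\in\C^6$ form a polynomial ring in the entries of the skew-symmetric matrix $\langle\eta_i,\eta_j\rangle/(p_i-p_j)$. By Wick's formula for free fermions, the sixteen level one blocks are $t$ times its principal Pfaffians. They generate the homogeneous coordinate ring $S$ of the spinor tenfold, which is normal and Koszul. The Cox ring agrees with $S$ after inverting $t$. Shifts permute the sixteen generators transitively up to scalars, so the same holds after inverting any one of them. By normality, the Cox ring equals $S$. Thus Theorem \ref{main}(2) fails here, with $n=m+1$.

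For large $m$ the bound is within a constant of the best possible one. If $3\leq n\leq m-4$, with three points of type $\omega_2$ and the rest of type $P$, there are no non-constant invariants, and the Cox ring is $\C[t]$.
\end{remark}

\end{document}
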